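\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\M}{M_{\star}}
\newcommand{\bL}{b^{\mathrm L}}
\newcommand{\bR}{b^{\mathrm R}}
\newcommand{\OS}{\mathrm{OS}}
\newcommand{\TS}{\mathrm{TS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Var}{Var}

\title{Maximum matchings in arbitrarily heterogeneous random markets:\\ a universal formula, its optimal error, and dominance regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

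\begin{document}
\maketitle

\begin{abstract}
Ameen, Sentenac and Yu found a variational formula for the limiting matching rate of a bipartite block model with two types on each side. We prove a non-asymptotic formula for every random graph with independent edges. If all edge probabilities are at most $\eps$, the expected size of a maximum matching equals an explicit minimum up to a factor $1+O(\sqrt{\eps})$. The implied constant is absolute and the order $\sqrt{\eps}$ is optimal. The graph need not be bipartite, and there is no condition on types or degrees. In particular, we obtain the matching rate of every sparse stochastic block model. We apply the formula to the allocation of a flexibility budget between the two sides of a market. The one-sided allocation is optimal for every flexibility premium if and only if the baseline rate is zero or the budget is full. This closes the parameter range that Ameen, Sentenac and Yu left open for large premiums.
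\end{abstract}

\tableofcontents

\section{Introduction}

To compare two market designs, a platform needs to know how many matches each will produce. When compatibilities are sparse, this number depends on how they are spread among the agents. We therefore ask: \emph{can the size of a maximum matching be computed from the compatibility probabilities by one formula, whatever their pattern?}

Let $V$ be a finite set, and let $P=[p_{ij}]$ be a symmetric $V\times V$ matrix of probabilities with zero diagonal. The compatibility graph $G(P)$ contains each edge $ij$ independently with probability $p_{ij}$. We write $\M(G)$ for the number of edges in a maximum matching of $G$.

Our motivating example is the flexibility model of Freund, Martin and Zhao~\cite{FMZ}. It has $n$ supply nodes and $n$ demand nodes, which are independently \emph{flexible} (type $2$) with probabilities $\bL$ and $\bR$ respectively, and \emph{regular} (type $1$) otherwise. Nodes of types $x$ and $y$ on opposite sides are adjacent with probability $c_{xy}/n$, where
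\[
 c_{11}=2\alpha,\qquad c_{12}=c_{21}=\alpha+\alpha_f,\qquad c_{22}=2\alpha_f .
\]
Here $\alpha\ge0$ is the baseline rate and $\alpha_f>\alpha$ is the flexibility premium. Let $\eta(\bL,\bR)$ be the limit of $\E[\M]/n$. For a budget $B=\bL+\bR\in(0,1]$, the main comparison is between the one-sided rate $\eta_{\OS}\triangleq\eta(B,0)$ and the two-sided rate $\eta_{\TS}\triangleq\eta(B/2,B/2)$. Ameen, Sentenac and Yu~\cite[Theorem~1]{ASY} computed $\eta$ for every $2\times2$ matrix $[c_{xy}]$, and used their formula to decide this comparison in several regimes.

\paragraph{Contributions.}
First, we extend the formula of~\cite{ASY} to every matrix $P$, with relative error $O(\sqrt{\max p_{ij}})$, and show that this error cannot be improved. The result holds at every finite size, allows each agent to be of a different type, and covers non-bipartite graphs. It determines the matching rate of the general sparse stochastic block model, which was left open in~\cite{BCSS}.

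Second, we complete the dominance theorems of~\cite{ASY}. If $\alpha=0$ or $B=1$, the one-sided allocation beats every allocation that uses both sides, at every premium. In all other cases, the two-sided allocation beats it at large premiums. We also find the exact critical budget as $\alpha_f\downarrow\alpha$.

\paragraph{Organization.}
Section~\ref{sec:results} states the results and Section~\ref{sec:related} discusses earlier work. Section~\ref{sec:matching} proves the formula, and Section~\ref{sec:dominance} proves the dominance theorems. The optimality of the error and the corollaries of the formula are proved in Appendix~\ref{app}.

\subsection{Main Results}\label{sec:results}

\subsubsection{Matching rate formula}

Let $g(t)\triangleq1-t+t\ln t$, with $g(0)=1$. For a nonnegative matrix $\Lambda=[\lambda_{ij}]$ with row set $L$ and column set $R$, define
\begin{equation}\label{eq:Phi}
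 \Phi(\Lambda)\triangleq\min_{u\in[0,1]^L,\ v\in[0,1]^R}
 \bigg\{\sum_{i\in L}g(u_i)+\sum_{j\in R}g(v_j)+\sum_{i\in L,\,j\in R}\lambda_{ij}u_iv_j\bigg\}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\eps\in(0,1]$, and let $P$ be any symmetric matrix with zero diagonal and entries in $[0,\eps]$. Then
\begin{equation}\label{eq:main}
 (1-7\sqrt{\eps})\,\Phi(P)\ \le\ 2\,\E[\M(G(P))]\ \le\ (1+60\sqrt{\eps})\,\Phi(P).
\end{equation}
Moreover, $\Var[\M(G(P))]\le\E[\M(G(P))]$.
\end{theorem}

\begin{proof}[Proof sketch]
We view $2\M$ as the rank of the Tutte matrix. For the lower bound, we compare it with a matrix that has independent entries, and construct a feasible point of~\eqref{eq:Phi} from that random matrix. For the upper bound, we gradually replace the rows of the Tutte matrix by unit vectors, at rates given by a minimizer of~\eqref{eq:Phi}. Each error term is at most a constant times $\eps$ times the derivative of a bounded quantity with respect to a deletion probability. Averaging that probability over an interval of length $s$ gives relative error $O(s+\eps/s)$.
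\end{proof}

Suppose the graph is bipartite, and let $Q$ be its $L\times R$ matrix of edge probabilities. Then~\eqref{eq:Phi} splits into two copies of the same problem, so $\Phi(P)=2\Phi(Q)$. Writing $G(Q)$ for this graph, we get $\E[\M(G(Q))]=(1+O(\sqrt\eps))\Phi(Q)$. The error is optimal already in this case.

\begin{theorem}[Optimality of the error]\label{thm:sharp}
There is $c_0>0$ such that, for every sufficiently small $\eps>0$, some nonzero matrix $Q$ with entries in $[0,\eps]$ satisfies
\[
 \big|\E[\M(G(Q))]-\Phi(Q)\big|\ge c_0\sqrt{\eps}\,\Phi(Q).
\]
\end{theorem}

The following corollaries specialize Theorem~\ref{thm:main} to standard models.

\begin{corollary}[Block models and kernels]\label{cor:kernel}
Let $(\mathcal S,\mu)$ be a probability space, and let $\kappa\ge0$ be a symmetric integrable function on $\mathcal S^2$. Give $n$ nodes independent types $x_i\sim\mu$, and form $G_n$ with edge probabilities $\min\{1,\kappa(x_i,x_j)/n\}$. Then, in $L^1$,
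\[
 \frac{2\M(G_n)}{n}\longrightarrow
 \inf_{u,v:\mathcal S\to[0,1]}\bigg\{\int\big(g(u)+g(v)\big)\dd\mu+\iint\kappa(x,y)u(x)v(y)\dd\mu(x)\dd\mu(y)\bigg\}.
\]
If $\mathcal S$ is finite, the $L^1$ error is $O(n^{-1/2})$. Likewise, consider a bipartite block model with $n$ nodes per side, finitely many types with distributions $(p_x)$ and $(q_y)$, and edge probabilities $c_{xy}/n$. Then $\M/n$ converges, with $L^1$ error $O(n^{-1/2})$, to
\begin{equation}\label{eq:block}
 \eta=\min_{u_x,v_y\in[0,1]}\bigg\{\sum_xp_x\,g(u_x)+\sum_yq_y\,g(v_y)+\sum_{x,y}p_xq_yc_{xy}u_xv_y\bigg\}.
\end{equation}
\end{corollary}

To recover~\cite[Theorem~1]{ASY}, take two types per side in~\eqref{eq:block}, minimize over $u$, and substitute $v_y=\exp(-t_y\sum_xc_{xy}p_x)$.

\begin{corollary}[Equal expected degrees]\label{cor:regular}
For $c>0$, let
\begin{equation}\label{eq:phi}
 \varphi(c)\triangleq\min_{u,v\in[0,1]}\{g(u)+g(v)+cuv\}.
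\end{equation}
If every row of $P$ sums to $c$, then $\Phi(P)=|V|\varphi(c)$. In particular, retain each edge of any $d$-regular graph with probability $c/d\le1$. Then $2\E[\M]/|V|=(1+O(\sqrt{c/d}))\,\varphi(c)$, with an absolute implied constant.
\end{corollary}

\subsubsection{Dominance regimes for flexibility allocation}

\begin{theorem}[One-sided optimality]\label{thm:OS}
Suppose that $\alpha=0$ or $B=1$. Then for every $\alpha_f>\alpha$ and all $\bL,\bR>0$ with $\bL+\bR=B$, we have $\eta_{\OS}>\eta(\bL,\bR)$.
\end{theorem}

\begin{theorem}[Two-sided dominance]\label{thm:TS}
For every $\alpha>0$ and $B\in(0,1)$, we have $\eta_{\TS}>\eta_{\OS}$ for all sufficiently large $\alpha_f$.
\end{theorem}

Thus the one-sided allocation is optimal at every premium if and only if $\alpha=0$ or $B=1$.

\begin{remark}
Theorems~2 and~3 of~\cite{ASY} compare $\eta_{\OS}$ only with $\eta_{\TS}$, and they require large $\alpha_f$ when $\alpha=0$ and $B<1$. Theorems~4 and~5 there give the conclusion of Theorem~\ref{thm:TS} when $B\ge2-2e/3$, or when $\alpha$ is small or large. The remaining range is stated there as open.
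\end{remark}

At small premiums the comparison has a single threshold in $B$.

\begin{theorem}[Critical budget at small premium]\label{thm:small}
Let $\alpha>0$. Problem~\eqref{eq:phi} with $c=2\alpha$ has a unique minimizer with $u\le v$. The number
\[
 B_c\triangleq\frac{2(v-u)}{3v-u}\in[0,2/3)
\]
is zero if and only if $\alpha\le e/2$. Fix $B\in(0,1]$. For all sufficiently small $\alpha_f-\alpha>0$, we have $\eta_{\OS}>\eta_{\TS}$ if $B>B_c$, and $\eta_{\TS}>\eta_{\OS}$ if $B<B_c$.
\end{theorem}

We do not determine the dominance boundary at intermediate premiums. Nor do we prove the numerical observation of~\cite{FMZ} that one of these two allocations is always optimal.

\subsection{Related Literature}\label{sec:related}

\paragraph{Flexibility design.}
The allocation problem is due to~\cite{FMZ}. Among other results, that paper proves one-sided dominance when both $\alpha=0$ and $B=1$, and two-sided dominance when $B<1$, $\alpha>0$ is small and $\alpha_f$ is large. The closest work to ours is~\cite{ASY}. From it we take the idea of comparing allocations by inserting test points into a variational formula.

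\paragraph{Matchings on random graphs.}
The constant $\varphi(c)$ is the one found by Karp and Sipser~\cite{KS} for Erd\H{o}s--R\'enyi graphs. Brandenberger, Chin, Sheffield and Shyamal~\cite{BCSS} treat equitable, subcritical and bipartite Erd\H{o}s--R\'enyi block models. They also show that the Karp--Sipser algorithm is not optimal on general block models. The limit in Corollary~\ref{cor:regular} was obtained, without a polynomial rate, by Diskin, Kang and Lichev~\cite{DKL} for percolated regular graphs, and by Nuti and Vondr\'ak~\cite{NV} for row sums equal to $1$.

\paragraph{Local weak convergence.}
Bordenave, Lelarge and Salez~\cite{BLS} proved that the matching rate converges along locally convergent sequences. They described the limit by a recursion and evaluated it for Galton--Watson trees, and~\cite{ASY} builds on this. Our proof does not pass to a limiting tree, and it gives bounds that are uniform in $P$.

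\paragraph{Interpolation and pinning.}
We use interpolation in the spirit of~\cite{BGT}. Two devices come from work on the rank of sparse random matrices~\cite{CEGHR}: replacing rows by unit vectors, and suppressing short linear relations by a small random perturbation (see also~\cite{Mon}). Perturbing rows and columns separately was used for symmetric matrices in~\cite{HMZ}. Our count of matching edges in Lemma~\ref{lmm:count} follows the Dulmage--Mendelsohn decomposition~\cite{DM}, and our test point is suggested by the cavity method~\cite{ZM}.

\section{Analysis for the matching rate formula}\label{sec:matching}

\paragraph{Proof strategy.}
We prove the lower bound for bipartite graphs and transfer it to general graphs. The upper bound is proved directly for general graphs. All three steps are stated in terms of Poisson rates.

\paragraph{Notation.}
Throughout, $\Lambda$ has entries in $[0,\delta]$, where $\delta>0$. Let $H_\Lambda$ be the bipartite graph with sides $L,R$ and independent edges of probabilities $1-e^{-\lambda_{ij}}$. If $\Lambda$ is a symmetric $V\times V$ matrix with zero diagonal, let $G_\Lambda$ be the graph on $V$ with these edge probabilities. In that case the sides of $H_\Lambda$ are two copies of $V$. Products and scalar functions of vectors are taken coordinatewise.

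The function $g$ is nonnegative and strictly convex. It decreases on $[0,1]$, vanishes at $1$, and increases on $[1,\infty)$. For $s\ge0$,
\begin{equation}\label{eq:legendre}
 \min_{t\ge0}\{g(t)+st\}=1-e^{-s},\qquad\text{attained only at }t=e^{-s}.
\end{equation}
Hence~\eqref{eq:Phi} is unchanged if $u,v$ range over all nonnegative vectors, and every minimizer satisfies
\begin{equation}\label{eq:fixed}
 u=e^{-\Lambda v},\qquad v=e^{-\Lambda^{\top}u}.
\end{equation}
Also, $\Phi$ is nondecreasing in $\Lambda$, and $\Phi(c\Lambda)\le c\,\Phi(\Lambda)$ for $c\ge1$.

\paragraph{Matchings and ranks.}
Assign an indeterminate $z_{ij}$ to each edge. For a bipartite graph, the $L\times R$ matrix with these entries, and zeros elsewhere, has rank $\M$~\cite{Edm}. For a general graph, the Tutte matrix $T$ has $T_{ij}=-T_{ji}=z_{ij}$ for each edge $ij$ with $i<j$, and zeros elsewhere. Its rank is $2\M$~\cite{Tut,Lov}. Ranks are taken over the field $\mathbb F$ of rational functions with rational coefficients.

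For a matrix with row set $I$, let $x_i$ be the image of the unit vector $e_i$ in the quotient of $\mathbb F^I$ by the column space. Call row $i$ \emph{essential} if $x_i=0$. This is equivalent to saying that its deletion lowers the rank. Call two inessential rows \emph{parallel} if their vectors are proportional. Deleting row $k$ replaces the quotient by its quotient by $x_k$. Adding a column $a$ replaces it by its quotient by $\sum_ia_ix_i$. This gives the following facts, which also hold with rows and columns exchanged.
\begin{enumerate}[label=(R\arabic*)]
\item Deleting an essential row changes the status of no other row. Deleting an inessential row makes the rest of its parallel class essential, and changes the status of no other row.
\item Essential rows remain essential when a column is added.
\item In a bipartite graph $H$, a node $j$ is essential, that is, covered by every maximum matching, if and only if it has a neighbor that is inessential in $H-j$.
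\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proposition}\label{prop:bip}
For every $\Lambda$, we have $\Phi(\Lambda)\le(1+\sqrt{2\delta})^2\,\E[\M(H_\Lambda)]$.
\end{proposition}

\begin{proposition}\label{prop:decouple}
If $\Lambda$ is symmetric with zero diagonal, then $2\E[\M(G_\Lambda)]\ge e^{-\delta-2\sqrt{2\delta}}\,\E[\M(H_\Lambda)]$.
\end{proposition}

\begin{proposition}\label{prop:upper}
If $\Lambda$ is symmetric with zero diagonal, then $m\triangleq2\E[\M(G_\Lambda)]$ satisfies
\[
 m-\Phi(\Lambda)\le5\sqrt{\delta}\,\big(m+\Phi(\Lambda)\big).
\]
\end{proposition}

For the lower bound in~\eqref{eq:main}, take $\Lambda=P$ and $\delta=\eps$. Since $1-e^{-p}\le p$, we can couple $G_\Lambda$ as a subgraph of $G(P)$. Propositions~\ref{prop:bip} and~\ref{prop:decouple} give
\[
 2\E[\M(G(P))]\ge e^{-\eps-4\sqrt{2\eps}}\,\Phi(P)\ge(1-7\sqrt\eps)\,\Phi(P).
\]

For the upper bound, suppose first that $\eps\le1/100$. Take $\lambda_{ij}=-\ln(1-p_{ij})\le p_{ij}/(1-\eps)$ and $\delta=\eps/(1-\eps)$. Then $G_\Lambda=G(P)$, and Proposition~\ref{prop:upper} gives
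\[
 2\E[\M(G(P))]\le\frac{1+5\sqrt\delta}{(1-5\sqrt\delta)(1-\eps)}\,\Phi(P)\le(1+60\sqrt\eps)\,\Phi(P).
\]
If $\eps>1/100$, it suffices to show that $\E[\rank T]\le7\Phi(P)$. Let $(u,v)$ attain $\Phi(P)$. Delete the rows of $T$ with $u_i<1/2$ and the columns with $v_j<1/2$. Since $g(1/2)>1/7$, at most $7\sum_i(g(u_i)+g(v_i))$ rows and columns are deleted. The expected number of nonzero entries left is at most $4\sum_{i,j}p_{ij}u_iv_j$. The sum of these two quantities bounds $\E[\rank T]$.

Finally, the Efron--Stein inequality gives $\Var[\M]\le\E\sum_e(\M(G)-\M(G-e))^2$. Each summand is $0$ or $1$, and it is $1$ only if $e$ lies in every maximum matching. So the sum is at most $\M(G)$. It remains to prove the three propositions.

\subsection{Proof of Proposition~\ref{prop:bip}}

Fix $\theta\in(0,1)$. Obtain $H$ from $H_\Lambda$ by keeping each node of $R$ independently with probability $\theta$. If $j$ is absent, set $H-j=H$. Let $K(H)$ be the set of essential nodes in $L$. Let $Y(H)\in\{0,1\}^R$ indicate the nodes of $R$ that are present and inessential. Define
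\[
 f(y)\triangleq\sum_{i\in L}\big(1-e^{-(\Lambda y)_i}\big),\qquad
 v_j\triangleq\exp\bigg(-\sum_{i\in L\setminus K(H-j)}\lambda_{ij}\bigg)\quad(j\in R).
\]
The random vector $v$ is our test point. By~\eqref{eq:legendre}, $\Phi(\Lambda)\le f(v)+\sum_jg(v_j)$ for every outcome.

\begin{lemma}\label{lmm:count}
$\displaystyle \E[\M(H)]\ge\E|K(H)|+\theta\sum_{j\in R}\E[g(v_j)]-\delta\sum_{j\in R}\E\big[|K(H)|-|K(H-j)|\big]$.
\end{lemma}

\begin{lemma}\label{lmm:cavity}
$\displaystyle \E|K(H)|\ge\E[f(Y(H))]\ge\theta\,\E[f(v)]-\delta\sum_{j\in R}\E\big[f(Y(H))-f(Y(H-j))\big]$.
\end{lemma}

Let $\nu\triangleq\E[\M(H_\Lambda)]$ and $h(\theta)\triangleq\E[|K(H)|+f(Y(H))]$. This is a polynomial in $\theta$. Since $|K(H)|\le\M(H)$, Lemma~\ref{lmm:cavity} gives $0\le h\le2\nu$. Differentiating the product measure shows that the two sums multiplying $\delta$ in the lemmas add up to $\theta h'(\theta)$. The lemmas therefore give
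\[
 \theta\,\Phi(\Lambda)\le\nu+\delta\theta h'(\theta).
\]
Multiply by $\theta^{k-1}$, where $k>0$, and integrate over $(0,1)$. Integration by parts gives $\int_0^1\theta^kh'(\theta)\dd\theta\le h(1)\le2\nu$. Hence $\Phi(\Lambda)\le(k+1)(1/k+2\delta)\nu$, and the choice $k=1/\sqrt{2\delta}$ proves the proposition.

\subsubsection{Proof of Lemma~\ref{lmm:count}}

For a present node $j\in R$, consider the vectors $x_i$, $i\in L$, defined by the matrix of $H-j$. Call $j$ \emph{rich} if the vectors of its neighbors span a space of dimension at least $2$.

Fix a maximum matching of $H$, and let $j$ be rich. By (R3), $j$ is essential, so it is matched to some $i$. Removing $ij$ leaves a maximum matching of $H-j$ that misses $i$, so $x_i\ne0$. Restoring $j$ takes the quotient by $\sum_kz_{kj}x_k$, where $k$ runs over the neighbors of $j$. This sum is not a multiple of $x_i$, because the $z_{kj}$ are new indeterminates and some $x_k$ is not a multiple of $x_i$. Hence $i\notin K(H)$. The matching edges at rich nodes are thus distinct from those at $K(H)$, and
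\begin{equation}\label{eq:rich}
 \M(H)\ge|K(H)|+|\{j:j\text{ is rich}\}|.
\end{equation}

Now condition on $H-j$ and on the presence of $j$. For each parallel class $C\subseteq L$ of $H-j$, put $\ell_C\triangleq\sum_{i\in C}\lambda_{ij}\le\delta|C|$. Then $v_j=\exp(-\sum_C\ell_C)$. The neighborhood of $j$ meets no class with probability $v_j$. It meets $C$ and no other class with probability $\omega_C\triangleq v_j(e^{\ell_C}-1)$. In all other cases $j$ is rich. So the conditional probability that $j$ is rich is
\[
 1-v_j-\sum_C\omega_C=g(v_j)-v_j\sum_C(e^{\ell_C}-1-\ell_C)\ge g(v_j)-\delta\sum_C|C|\,\omega_C,
\]
where we used $e^\ell-1-\ell\le\ell(e^\ell-1)$.

If the neighborhood meets only the class $C$, then restoring $j$ makes all of $C$ essential. By (R2), $K(H)\supseteq K(H-j)$ always. Hence $\sum_C|C|\omega_C$ is at most the conditional mean of $|K(H)|-|K(H-j)|$. This difference is zero when $j$ is absent. Taking expectations in~\eqref{eq:rich} proves the lemma.

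\subsubsection{Proof of Lemma~\ref{lmm:cavity}}

Write $Y=Y(H)$ and $Y^j=Y(H-j)$. For $i\in L$, (R2) gives $Y(H-i)\ge Y$. So by (R3),
\[
 \P(i\in K(H))=\E\big[1-e^{-(\Lambda Y(H-i))_i}\big]\ge\E\big[1-e^{-(\Lambda Y)_i}\big].
\]
Summing over $i$ gives the first inequality.

For the second, (R3) gives $\E[Y_j\mid H-j]=\theta v_j$. By (R1), $Y^j=Y$ if $Y_j=0$, and $Y^j=Y-\one_C$ if $j$ lies in the parallel class $C\subseteq R$ of $H$. In particular $\partial_jf(Y)\le\partial_jf(Y^j)$. Since $Y^j$ is a function of $H-j$,
\[
 \E[\partial_jf(Y)\,\theta v_j]\le\E[\partial_jf(Y^j)\,\theta v_j]=\E[\partial_jf(Y^j)\,Y_j].
\]
The function $f$ is concave with $f(0)=0$, so $\theta f(v)\le f(\theta v)\le f(Y)+\sum_j\partial_jf(Y)(\theta v_j-Y_j)$. Therefore
\begin{equation}\label{eq:tap}
 \theta\,\E[f(v)]\le\E[f(Y)]+\E\sum_jY_j\big(\partial_jf(Y^j)-\partial_jf(Y)\big).
\end{equation}
The terms of the last sum with $j$ in a given class $C$ add up to
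\begin{align*}
 \sum_{i\in L}(\Lambda\one_C)_i\Big(e^{-(\Lambda(Y-\one_C))_i}-e^{-(\Lambda Y)_i}\Big)
 &\le\delta|C|\big(f(Y)-f(Y-\one_C)\big)\\
 &=\delta\sum_{j\in C}\big(f(Y)-f(Y^j)\big).
\end{align*}
Summing over the classes and substituting into~\eqref{eq:tap} completes the proof.

\subsection{Proof of Proposition~\ref{prop:decouple}}

Let $E_{ij}$ denote the matrix units. For $\theta\in[0,1]$, let $A_\theta$ be the sum of the following terms, each multiplied by its own indeterminate:
\begin{itemize}
\item $\mathrm{Pois}(\theta\lambda_{ij})$ copies of $E_{ij}-E_{ji}$, for each pair $i<j$;
\item $\mathrm{Pois}((1-\theta)\lambda_{ij})$ copies of $E_{ij}$, for each ordered pair $(i,j)$.
\end{itemize}
All the counts are independent. Then $\rank A_0$ and $\rank A_1$ are distributed as $\M(H_\Lambda)$ and $2\M(G_\Lambda)$ respectively.

Let $s,s'$ be independent exponential variables with mean $\sigma\triangleq\sqrt{\delta/2}$. Given $s,s'$, independently keep each row with probability $e^{-s}$ and each column with probability $e^{-s'}$. Call the resulting submatrix $A$, and let $F(\theta)\triangleq\E[\rank A]$. Each entry is kept with probability $(1+\sigma)^{-2}$. Applying this to the edges of a maximum matching gives the first of the bounds
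\begin{equation}\label{eq:ends}
 F(0)\ge e^{-2\sigma}\,\E[\M(H_\Lambda)],\qquad F(1)\le2\E[\M(G_\Lambda)].
\end{equation}

We first bound the number $N$ of ordered pairs of distinct parallel rows of $A$. Let $k(s)$ be the expected number of essential rows given $s$. Differentiating the product measure and using (R1) gives $k'(s)=\E[N\mid s]-k(s)$. Integration by parts against the law of $s$ gives $\E[k'(s)]\le\E[k(s)]/\sigma$. There are at most $\rank A$ essential rows, so
\begin{equation}\label{eq:pairs}
 \E[N]\le(1+1/\sigma)F(\theta).
\end{equation}
The same bound holds for columns.

Let $x_i$ be the vectors attached to the rows of $A$, and let $y_j$ be those attached in the same way to its columns. Set them to zero for discarded rows and columns. Suppose we add $z\sum_{i,j}b_{ij}E_{ij}$ to $A_\theta$, where $z$ is a new indeterminate. Then $\rank A$ increases by at least the rank of the tensor $\sum_{i,j}b_{ij}\,x_i\otimes y_j$. Indeed, choose bases in which $A=\mathrm{diag}(I_r,0)$. The tensor is the lower right block of the restriction of $[b_{ij}]$. A nonzero minor of order $q$ in that block is the coefficient of $z^q$ in a minor of order $r+q$ of the new matrix.

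Adding $zE_{ij}$ increases the rank by exactly $\Delta_{ij}\triangleq\one\{x_i\ne0,\ y_j\ne0\}$, since the column space cannot grow if $x_i=0$, and the row space cannot grow if $y_j=0$. Adding $z(E_{ij}-E_{ji})$ increases it by at least
\[
 \rank(x_i\otimes y_j-x_j\otimes y_i)\ge\Delta_{ij}+\Delta_{ji}-\one\{\text{rows }i,j\text{ are parallel}\}-\one\{\text{columns }i,j\text{ are parallel}\}.
\]
The derivative of an expectation with respect to a Poisson rate is the expected effect of adding one term. Summing over $i<j$ and using~\eqref{eq:pairs}, we get $F'(\theta)\ge-\delta(1+1/\sigma)F(\theta)$. Thus $F(1)\ge e^{-\delta-\delta/\sigma}F(0)$, and~\eqref{eq:ends} proves the proposition.

\subsection{Proof of Proposition~\ref{prop:upper}}

Write $\Phi=\Phi(\Lambda)$. Replacing $(u,v)$ by $(\min(u,v),\max(u,v))$ preserves $\sum_i(g(u_i)+g(v_i))$. By the rearrangement inequality, it does not increase any $u_iv_j+u_jv_i$. So we may fix a minimizer of~\eqref{eq:Phi} with $u\le v$. By~\eqref{eq:legendre} and~\eqref{eq:fixed}, all its coordinates are positive, and
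\begin{equation}\label{eq:value}
 \Phi=\sum_ig(u_i)+\sum_j(1-v_j).
\end{equation}

Let $T$ be the Tutte matrix of $G_\Lambda$, with rows $T_i$. For \emph{disjoint} sets $U,S\subseteq V$, put
\[
 W(U,S)\triangleq\mathrm{span}\big(\{T_i:i\in U\}\cup\{e_j:j\in S\}\big),\qquad
 D(U,S)\triangleq\{j:e_j\notin W(U,S)\}.
\]
Call the nodes of $U$ \emph{active}, those of $S$ \emph{pinned}, and the others \emph{idle}. The first lemma uses skew-symmetry and disjointness to handle the dependence between row $i$ and column $i$.

\begin{lemma}\label{lmm:row}
For fixed disjoint $U,S$ and $i\notin U\cup S$,
\[
 \P\big(T_i\notin W(U,S)\big)\le g(u_i)+u_i\sum_j\lambda_{ij}\,\P\big(j\in D(U,S\cup\{i\})\big).
\]
\end{lemma}

The second lemma gives a schedule for deactivating and pinning nodes that keeps $U$ and $S$ disjoint.

\begin{lemma}\label{lmm:path}
There are nondecreasing, absolutely continuous maps $t,\pi:[0,1]\to[0,1]^V$ with
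\[
 t(0)=0,\qquad t(1)=1,\qquad \pi=1-e^{-\Lambda(ut)},\qquad \pi\le t,
\]
and numbers $w_i\ge1$, such that $\sum_i(w_i-1)^3\le4\Phi$ and $u_i\dot t_i(\tau)\le w_i\tau^{-5/6}$ for almost every $\tau$.
\end{lemma}

For $\tau\in[0,1]$ and $\sigma\ge0$, choose the states of the nodes independently of each other and of $T$. Node $i$ is active with probability $a_i\triangleq(1-t_i(\tau))e^{-\sigma w_i}$, pinned with probability $\pi_i(\tau)$, and idle otherwise. This is possible because $\pi\le t$. Write $W,D$ for the resulting space and set, and define
\[
 r(\tau,\sigma)\triangleq\E[\dim W],\qquad Z(\tau,\sigma)\triangleq\E|V\setminus D|.
\]
We have $|V\setminus D|\le\dim W\le\rank T+|S|$ and $\pi\le\pi(1)=1-v$. So~\eqref{eq:value} gives
\begin{equation}\label{eq:Z}
 0\le Z\le m+\Phi.
\end{equation}

\paragraph{The endpoints.}
At $\tau=1$ no node is active, so $r(1,\sigma)=\sum_j(1-v_j)$. At $\tau=0$ no node is pinned, and node $i$ is idle with probability at most $\sigma w_i$. Choose a row basis of $T$ as a function of $T$, and let $c_i$ be the probability that it contains row $i$. Then $c_i\le1$ and $\sum_ic_i=m$. The inequality $x\le2/3+x^3/3$, applied to $x=w_i-1\ge0$, gives $\sum_ic_iw_i\le5m/3+4\Phi/3$. Therefore
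\begin{equation}\label{eq:start}
 r(0,\sigma)\ge m-\sigma\sum_ic_iw_i\ge m-2\sigma(m+\Phi).
\end{equation}

\paragraph{The derivative.}
Let $\P_i^{\rm act}$, $\P_i^{\rm pin}$ and $\P_i^{\rm idle}$ be the laws in which node $i$ is forced into the indicated state. Define
\[
 \rho_i\triangleq\P_i^{\rm idle}(T_i\notin W),\qquad
 \gamma_j\triangleq\P_j^{\rm idle}(j\in D),\qquad
 d_{ij}\triangleq\P_i^{\rm idle}(j\in D)-\P_i^{\rm act}(j\in D).
\]
Activating or pinning an idle node can only shrink $D$, so $d_{ij}\ge0$. Conditioning on the state of $i$, and then on that of $j$, the same monotonicity gives
\[
 \P_i^{\rm pin}(j\in D)-a_id_{ij}\le\P(j\in D)\le(1-\pi_j)\gamma_j.
\]
Lemma~\ref{lmm:row} now yields
\begin{equation}\label{eq:rho}
 \rho_i\le g(u_i)+u_i\sum_j\lambda_{ij}(1-\pi_j)\gamma_j+\delta u_ia_i\sum_jd_{ij}.
\end{equation}
Differentiating the product measure gives, for almost every $\tau$,
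\[
 \partial_\tau r=\sum_i\dot a_i\rho_i+\sum_j\dot\pi_j\gamma_j,\qquad
 -\partial_\sigma Z=\sum_iw_ia_i\sum_jd_{ij}.
\]
Here $\dot a_i\ge-\dot t_i$ and $\dot\pi_j=(1-\pi_j)\sum_i\lambda_{ij}u_i\dot t_i$. On substituting~\eqref{eq:rho}, the terms containing $\gamma_j$ cancel. Using $u_i\dot t_i\le w_i\tau^{-5/6}$, we are left with
\[
 -\partial_\tau r\le\sum_i\dot t_i\,g(u_i)+\delta\,\tau^{-5/6}(-\partial_\sigma Z).
\]
Integrating in $\tau$ and using~\eqref{eq:value} gives
\[
 r(0,\sigma)\le\Phi+\delta\int_0^1\tau^{-5/6}\big(-\partial_\sigma Z(\tau,\sigma)\big)\dd\tau .
\]
Finally, average over $\sigma\in[0,s]$. By~\eqref{eq:Z} and~\eqref{eq:start}, $m-\Phi\le(s+6\delta/s)(m+\Phi)$. The choice $s=\sqrt{6\delta}$ proves the proposition.

\subsubsection{Proof of Lemma~\ref{lmm:row}}

Suppose that $i$ has no neighbor in $D'\triangleq D(U,S\cup\{i\})$. Then $T_i\in W(U,S\cup\{i\})$, say
\[
 T_i=\sum_{k\in U}b_kT_k+\sum_{j\in S}b'_je_j+b\,e_i .
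\]
The vector $\xi\triangleq e_i-\sum_{k\in U}b_ke_k$ vanishes on $S$ and has $\xi_i=1$. Hence $\xi^{\top}T\xi=b$. Since $T$ is skew-symmetric, $b=0$, and so $T_i\in W(U,S)$.

The space $W(U,S\cup\{i\})$ contains $e_i$, so it does not depend on the edges at $i$. Thus $D'$ is independent of those edges, and
\[
 \P\big(T_i\notin W(U,S)\big)\le\E\Big[1-\exp\Big(-\sum_{j\in D'}\lambda_{ij}\Big)\Big].
\]
The lemma follows from~\eqref{eq:legendre} with $t=u_i$.

\subsubsection{Proof of Lemma~\ref{lmm:path}}

Starting from $\pi^{(0)}=0$, define
\[
 \pi^{(k+1)}(\tau)\triangleq1-\exp\Big(-\Lambda\big(u\min\{1,\tau+\pi^{(k)}(\tau)\}\big)\Big).
\]
By induction, these functions are nondecreasing in $k$, concave and nondecreasing in $\tau$, and zero at $\tau=0$. Let $\pi$ be their limit, and put $t\triangleq\min\{1,\tau+\pi\}$. Then $\pi$ and $t$ are concave and nondecreasing, and they satisfy the four relations displayed in the lemma.

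We now control $\pi$ near $\tau=0$. The point $(u,v)$ is an interior minimizer over the nonnegative orthant. So the second derivative of the objective in the direction $(-\xi,\xi)$ is nonnegative. Since $u\le v$, this gives
\begin{equation}\label{eq:stable}
 \xi^{\top}\Lambda\xi\le\frac12\sum_i\xi_i^2\Big(\frac1{u_i}+\frac1{v_i}\Big)\le\sum_i\frac{\xi_i^2}{u_i}\qquad\text{for all }\xi\in\mathbb R^V.
\end{equation}
Coordinatewise, we also have
\[
 \pi+\pi^2/2\le-\ln(1-\pi)=\Lambda(ut)\le\tau\Lambda u+\Lambda(u\pi).
\]
Take the inner product with $u\pi$, and apply~\eqref{eq:stable} to $\xi=u\pi$. The terms $\sum_iu_i\pi_i^2$ cancel, leaving
\begin{equation}\label{eq:cubic}
 \sum_iu_i\pi_i(\tau)^3\le2\tau\,(u\pi)^{\top}\Lambda u\le2\tau\,v^{\top}\Lambda u\le2\tau\Phi.
\end{equation}
In particular, $\pi$ and $t$ are continuous at $0$. Being concave and nondecreasing, they are absolutely continuous on $[0,1]$.

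Set $w_i\triangleq1+\sup_{0<\tau\le1}\tau^{-1/6}u_i\pi_i(\tau)$. Concavity gives $u_i\dot t_i\le u_it_i/\tau\le w_i\tau^{-5/6}$. Next, $\tau^{-1/2}=1+\frac12\int_\tau^1s^{-3/2}\dd s$. Since $\pi_i$ is nondecreasing and $u_i\le1$, it follows that
\[
 (w_i-1)^3\le u_i\pi_i(1)^3+\frac12\int_0^1u_i\pi_i(s)^3s^{-3/2}\dd s .
\]
Summing over $i$ and using~\eqref{eq:cubic} gives $\sum_i(w_i-1)^3\le4\Phi$.

\section{Analysis for the dominance regimes}\label{sec:dominance}

Write $a=\bL$, $b=\bR$, $c=2\alpha$ and $\beta=\alpha_f-\alpha>0$. Put $X\triangleq(1-a)u_1+au_2$ and $Y\triangleq(1-b)v_1+bv_2$. By~\eqref{eq:block}, $\eta(a,b)$ is the minimum over $[0,1]^4$, or equivalently over $[0,\infty)^4$, of
\begin{equation}\label{eq:flex}
 (1-a)g(u_1)+ag(u_2)+(1-b)g(v_1)+bg(v_2)+cXY+\beta(au_2Y+bv_2X).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:OS}}

Let $a,b>0$ with $a+b=B$.

\paragraph{Full budget.}
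If $B=1$, then $\eta_{\OS}=\varphi(c+\beta)$. This is also the minimum of~\eqref{eq:flex} subject to $u_1=u_2$ and $v_1=v_2$. By~\eqref{eq:legendre}, every unconstrained minimizer has positive coordinates and satisfies $u_2=u_1e^{-\beta Y}<u_1$. Hence $\eta(a,b)<\eta_{\OS}$.

\paragraph{Zero baseline rate.}
Let $\alpha=0$ and $B<1$. For the one-sided allocation it is optimal to take $u_1=1$, so
\[
 \eta_{\OS}=\min_{u,v\in[0,1]}\{Bg(u)+g(v)+\beta Buv\}.
\]
Let $(u,v)$ be a minimizer. Then $u=e^{-\beta v}$ and $v=e^{-\beta Bu}$ lie in $(0,1)$, and $Bu\ln(1/u)=v\ln(1/v)$. Exchanging $u$ and $v$ cannot lower the objective, so $g(u)\ge g(v)$, that is, $u\le v$. The function $(1-t)/(t\ln(1/t))$ decreases on $(0,1)$, since it equals $(e^x-1)/x$ at $t=e^{-x}$. Therefore
\begin{equation}\label{eq:key}
 B(1-u)\ge1-v.
\end{equation}
Evaluate~\eqref{eq:flex} at
\[
 u_2=v_2=u,\qquad u_1=1-\frac{b}{B(1-a)}(1-v),\qquad v_1=1-\frac{a}{B(1-b)}(1-v).
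\]
Both fractions lie in $(0,1)$, because $B<1$. Strict convexity of $g$ and $g(1)=0$ give
\[
 (1-a)g(u_1)+(1-b)g(v_1)<\frac bB\,g(v)+\frac aB\,g(v)=g(v).
\]
By~\eqref{eq:key}, $X=1-a(1-u)-(b/B)(1-v)\le v$, and likewise $Y\le v$. So the value of~\eqref{eq:flex} at this point is less than $Bg(u)+g(v)+\beta Buv=\eta_{\OS}$.

\subsection{Proof of Theorem~\ref{thm:TS}}

Let $r\triangleq1-B/2$, and define
\[
 \zeta\triangleq\min_{u,v\in[0,1]}\{r\,g(u)+r\,g(v)+cr^2uv\}.
\]
By symmetry and~\eqref{eq:legendre}, there is a minimizer with $0<u\le v$. For the one-sided allocation, evaluate~\eqref{eq:flex} at $(u_1,u_2,v_1)=(u,0,v)$. Since $g(u)\ge g(v)$ and $1-B=r^2-B^2/4$,
\[
 \eta_{\OS}\le B+(1-B)g(u)+g(v)+c(1-B)uv\le B+\zeta-cB^2uv/4 .
\]
Evaluating instead at $(e^{-c},0,1)$ gives $\eta_{\OS}\le1-(1-B)e^{-c}$. Neither bound depends on $\beta$, so
\begin{equation}\label{eq:supOS}
 \sup_{\beta>0}\eta_{\OS}<\min\{1,B+\zeta\}.
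\end{equation}

The right side is the limit of $\eta_{\TS}$ found in~\cite{ASY}; we verify the inequality that we need. Take any sequence $\beta\to\infty$ along which minimizers of~\eqref{eq:flex} with $a=b=B/2$ converge. The minimum is at most $1$, so the limit point satisfies $u_2Y=v_2X=0$. If $X=0$ or $Y=0$ there, the terms containing $g$ add up to at least $1$. Otherwise $u_2=v_2=0$, and the terms not containing $\beta$ add up to at least $B+\zeta$. Thus $\liminf_{\beta\to\infty}\eta_{\TS}\ge\min\{1,B+\zeta\}$, and~\eqref{eq:supOS} completes the proof.

\subsection{Proof of Theorem~\ref{thm:small}}

We first describe the minimizers of~\eqref{eq:phi}. Each satisfies $v=e^{-cu}$, and both of its coordinates minimize $t\mapsto g(t)+1-e^{-ct}$. This function has derivative $\chi(t)=\ln t+ce^{-ct}$. Since $\chi'(t)=(1-c^2te^{-ct})/t$ has at most two zeros, the function has at most three critical points, and hence at most two global minimizers. Also, $t=e^{-ct}$ has a unique solution $t_0$. So the minimizer of~\eqref{eq:phi} is unique up to exchanging coordinates. If $c\le e$, then $\chi$ is strictly increasing, so $u=v$. If $c>e$, then $ct_0>1$ and $\chi'(t_0)<0$, so $u\ne v$.

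Next, minimize~\eqref{eq:flex} over nonnegative variables with $X$ and $Y$ fixed. The optimum has $u_2=u_1e^{-\beta Y}$ and $v_2=v_1e^{-\beta X}$. This gives
\[
 \eta(a,b)=\min_{X,Y\in[0,1]}\Big\{g(X)+g(Y)+cXY-X\ln(1-a+ae^{-\beta Y})-Y\ln(1-b+be^{-\beta X})\Big\}.
\]
As $\beta\downarrow0$, the objective equals, uniformly in $X$ and $Y$,
\[
 g(X)+g(Y)+(c+\beta B)XY-\frac{\beta^2}{2}J(X,Y)+O(\beta^3),
\]
where $J(X,Y)\triangleq XY\big(a(1-a)Y+b(1-b)X\big)$. Its minimizers approach the set $\{(u,v),(v,u)\}$, and so do those of~\eqref{eq:phi} with parameter $c+\beta B$. Evaluating at the former gives a lower bound. Evaluating at the latter, in both orders, gives a matching upper bound. Hence
\[
 \eta(a,b)=\varphi(c+\beta B)-\frac{\beta^2}{2}\max\{J(u,v),J(v,u)\}+o(\beta^2).
\]
The maximum is $B(1-B)uv^2$ for the one-sided allocation, and $\frac B2(1-\frac B2)uv(u+v)$ for the two-sided allocation. Therefore
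\[
 \eta_{\OS}-\eta_{\TS}=\frac{\beta^2}{8}\,Buv\,\big(B(3v-u)-2(v-u)\big)+o(\beta^2),
\]
which proves the theorem.

\appendix
\section{Supplementary proofs for the matching rate formula}\label{app}

\subsection{Proof of Theorem~\ref{thm:sharp}}

Let $(u,v)$ attain $\varphi\triangleq\varphi(36)$. We have $\varphi\le g(0)+g(1)=1$. On the other hand, $2g(t)+36t^2>1$ for all $t\in[0,1]$, because $g(1/6)>1/2$. Hence $u\ne v$, and so $g(u)\ne g(v)$.

Let $n\triangleq\lceil36/\eps\rceil$. Let $Q_{k,l}$ be the $k\times l$ matrix with all entries $36/n$. Form $Q^*$ from $Q_{2n,2n}$ by giving each of its $4n$ nodes $n$ private potential neighbors on the opposite side. Each new edge has probability $q\triangleq1-2^{-1/n}$. All entries of these matrices are at most $\eps$. Let $\rho$ be the largest value of $|\E[\M(G(Q))]-\Phi(Q)|/\Phi(Q)$ over $Q^*$ and the $Q_{k,l}$ with $1\le k,l\le2n$. We show that $\rho=\Omega(n^{-1/2})$, and may assume $\rho\le1$.

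Let $N$ and $N'$ count the original nodes on the two sides that receive no private neighbor. They are independent $\mathrm{Bin}(2n,1/2)$ variables. Some maximum matching pairs every other original node with a private neighbor. Hence
\begin{equation}\label{eq:s1}
 \E[\M(G(Q^*))]=2n+\E[\M(G(Q_{N,N'}))]\le2n+(1+\rho)\,\E[\Phi(Q_{N,N'})],
\end{equation}
where both $\M$ and $\Phi$ vanish if a side is empty. Test~\eqref{eq:Phi} with the constant values $(u,v)$ and with $(v,u)$, and take the better of the two. By the central limit theorem, there is an absolute $c_1>0$ such that, for large $n$,
\begin{equation}\label{eq:s2}
 \E[\Phi(Q_{N,N'})]\le n\varphi-\tfrac12|g(u)-g(v)|\;\E|N-N'|\le n\varphi-c_1\sqrt n .
\end{equation}

To bound $\Phi(Q^*)$ from below, first minimize over the variables of the private nodes. An original node with variable $x$, together with its private nodes, then contributes
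\[
 g(x)+n(1-e^{-qx})\ge g(x)+x\ln2-\frac1{2n}=\frac12+\frac12\,g(2x)-\frac1{2n}.
\]
Let $\bar x,\bar y$ be the averages of the variables of the original nodes on the two sides. By Jensen's inequality,
\begin{equation}\label{eq:s3}
 \Phi(Q^*)\ge2n-2+n\min_{\bar x,\bar y\ge0}\{g(2\bar x)+g(2\bar y)+36(2\bar x)(2\bar y)\}=2n-2+n\varphi .
\end{equation}
Combining $(1-\rho)\Phi(Q^*)\le\E[\M(G(Q^*))]$ with~\eqref{eq:s1}--\eqref{eq:s3} gives $4\rho n\ge c_1\sqrt n-2$, as required.

\subsection{Proof of Corollary~\ref{cor:kernel}}

Denote the infimum by $I(\kappa,\mu)$. Suppose first that $\mathcal S$ is finite and $n\ge\max\kappa$. Condition on the types, and let $\mu_n$ be their empirical distribution. By~\eqref{eq:fixed}, minimizers for the full matrix $[\kappa(x_i,x_j)/n]$ are constant on each type. So $\Phi$ of that matrix equals $nI(\kappa,\mu_n)$. Setting its diagonal to zero changes $\Phi$ by at most $\max\kappa$.

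By Theorem~\ref{thm:main}, $2\M/n$ has conditional mean $I(\kappa,\mu_n)+O(n^{-1/2})$ and conditional variance $O(1/n)$. The map $I(\kappa,\cdot)$ is Lipschitz, and $\E\|\mu_n-\mu\|_1=O(n^{-1/2})$. This proves the finite case. The same argument, applied to the bipartite matrix $Q$, proves~\eqref{eq:block}.

For general $\kappa$ and any $\gamma>0$, choose a symmetric kernel $\kappa'\ge0$ with $\|\kappa-\kappa'\|_1\le\gamma$ that is constant on products of cells of a finite partition. The two graphs can be coupled to differ in at most $\gamma n/2$ edges in expectation. Also, $|I(\kappa,\mu)-I(\kappa',\mu)|\le\gamma$. By Jensen's inequality, $I(\kappa',\mu)$ is unchanged if $u,v$ are required to be constant on cells. Apply the finite case to $\kappa'$, and let $\gamma\to0$.

\subsection{Proof of Corollary~\ref{cor:regular}}

All row and column sums of $P$ equal $c$. So the objective in~\eqref{eq:Phi} equals
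\[
 \sum_{i,j}\frac{p_{ij}}{c}\big(g(u_i)+g(v_j)+cu_iv_j\big)\ge|V|\,\varphi(c).
\]
Equality holds for the constant vectors given by a minimizer of~\eqref{eq:phi}. The last assertion is Theorem~\ref{thm:main} with $\eps=c/d$.

\end{document}
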